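# Uniform Szegő kernel expansions on weakly pseudoconvex CR manifolds with $S^1$ action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann, Hsiao and Li expanded the $m$-th Fourier component $S_m$ of the Szegő kernel on a compact strongly pseudoconvex CR manifold with a transversal CR circle action. We extend their theorem to all pseudoconvex manifolds with such an action, in every dimension, with no finite type, embeddability or spectral gap hypothesis. If $\lambda(x)$ is the least Levi eigenvalue, the expansion proceeds uniformly in powers of $(m\lambda(x)^2)^{-1}$. It holds for $\lambda(x)\ge C\sqrt{\log m/m}$, and in the optimal range $\lambda(x)\ge C/\sqrt m$ when the associated line bundle is ample. Near the singular strata we obtain the optimal Gaussian exponent and a full expansion with multiplicative remainder, valid even where $S_m$ vanishes.

## 1. Introduction

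Let $X$ be a compact connected CR manifold of dimension $2n+1$, $n\ge1$, with a transversal CR $S^1$ action and an invariant Hermitian metric, as in [HHL]. A function has *weight $m$* if $f(e^{i\theta}x)=e^{im\theta}f(x)$. Let $\mathcal H_m$ be the space of CR functions of weight $m$ and $\Pi_m$ the orthogonal projection onto it. Put $S_m=\sum|f_j|^2$, where $(f_j)$ is an orthonormal basis of $\mathcal H_m$.

Let $p(x)$ be the order of the stabilizer of $x$. Put $\sigma_m(x)=p(x)$ if $p(x)\mid m$, and $\sigma_m(x)=0$ otherwise. Let $d_*(x)$ be the distance from $x$ to $\{p>p(x)\}$.

### 1.1 Known results

For **strongly** pseudoconvex $X$, the main theorem of [HHL] gives some $\varepsilon_0>0$ such that
$$\Big|S_m(x)-\sigma_m(x)\sum_{j<N}m^{n-j}b_j(x)\Big|\le C_N\big(m^{n-N}+m^ne^{-\varepsilon_0md_*(x)^2}\big),\tag{1}$$
together with a version for derivatives. In the equivalent setting of positive orbifold line bundles, Dai–Liu–Ma [DLM1, DLM2] and Ma–Marinescu [MM, §5.4] give explicit Gaussian correction terms with an additive remainder. Ross–Thomas [RT] and Kim–Ross [KR] obtain smooth expansions for weighted sums of kernels. All these results assume strict positivity.

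In the semipositive case, the strongest results I know are of two kinds.

* Berman [B] and Hsiao–Marinescu [HM] prove the expansion, for line bundles over manifolds, on *fixed compact subsets* of the positively curved part of the ample locus.
* Marinescu–Savale [MS] and Hsiao–Savale [HS] obtain expansions at degenerate points when $n=1$ and the type is finite. Chiang [Ch] treats manifolds of any dimension near quasihomogeneous points of "good finite type" in the ample locus. He also obtains uniformity along smooth ramification hypersurfaces.

These results do not give an expansion that is uniform as the point approaches an arbitrary degenerate set, even for a free action. We prove one here.

### 1.2 Notation

**From now on we assume only that the Levi form is semipositive.** Let $\lambda_1\le\dots\le\lambda_n$ be its eigenvalues, and put
$$\lambda=\min(1,\lambda_1),\qquad \Lambda=m\lambda^2 .$$

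By [BRT], $X\times\mathbb R_+$ is a complex manifold with a proper holomorphic $\mathbb C^*$ action. Linearizing the stabilizers gives the usual slice charts $(U\times\mathbb C^*)/G$. Here $U\subset\mathbb C^n$ is a ball centred at $0$, and the finite group $G\subset S^1$ acts by $(z,t)\mapsto(\zeta z,\zeta^{-1}t)$. The notation $\zeta z$ denotes a unitary representation of $G$, not scalar multiplication. In such a chart,
$$X=\{|t|^2e^{\phi(z)}=1\},\qquad dv_X=\rho(z)\,dV(z)\,\frac{d\theta}{2\pi}.$$
The functions $\phi$ and $\rho>0$ are smooth and $G$-invariant, and $\phi$ is plurisubharmonic (psh).

A function of weight $m$ has the form $F(z)t^m$ with $F(\zeta z)=\zeta^mF(z)$. It is CR exactly when $F$ is holomorphic. Its squared norm over the chart is $|G|^{-1}\int_U|F|^2e^{-m\phi}\rho\,dV$. Points over $z$ have stabilizer $G_z$.

Fix finitely many charts, with data smooth on $\overline U$, and concentric balls $U'\Subset U''\Subset U$ such that the parts of $X$ over the $U'$ cover $X$. We regard invariant functions on $X$ as functions of $z$. Put
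$$H=(\phi_{j\bar k}),\qquad |\xi|_z^2=\sum\phi_{j\bar k}(z)\xi_j\bar\xi_k,\qquad b_0=\frac{\det H}{\pi^n\rho},\qquad \delta(z)=\min_{\zeta\in G\setminus G_z}|\zeta z-z|_z ,$$
with $\min\emptyset=\infty$.

The quotient $M=X/S^1$ is a compact complex orbifold. Functions of weight $m$ are the sections of $L^m$, for an orbifold line bundle $L$. Call $X$ *ample* if a positive power of $L$ is an ample line bundle on the complex space $M$. This holds, for example, if $n=1$ and $\lambda\not\equiv0$.

Given a constant $C_0$, call $(m,z)$ **admissible** if $\lambda(z)>0$ and
$$m\lambda(z)^2\ge\begin{cases}C_0&\text{if $X$ is ample},\\ C_0\log\big(e/\lambda(z)\big)&\text{otherwise.}\end{cases}$$

### 1.3 Results

**Theorem A.** *There are a constant $C_0$ and smooth invariant functions $b_j$ on $\{\lambda>0\}$, with $|b_j|\le C_jb_0\lambda^{-2j}$, such that for all $N\ge1$ and all admissible $(m,z)$ with $z\in U'$,*
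$$\Big|S_m(z)-\sigma_m(z)\sum_{j<N}m^{n-j}b_j(z)\Big|\le C_N\,m^nb_0(z)\Big(\big(m\lambda(z)^2\big)^{-N}+e^{-m\delta(z)^2/2}\Big).\tag{2}$$
*Moreover, let $0<\kappa<1/2$, and let $\xi_1,\dots,\xi_\ell$ be vectors fixed by $G_z$ (that is, tangent to the stratum) with $|\xi_i|_z\le1$. Then, at $z$,*
$$\Big|\partial_{\xi_1}\cdots\partial_{\xi_\ell}\Big(S_m-\sigma_m\sum_{j<N}m^{n-j}b_j\Big)\Big|\le C_{N,\ell,\kappa}\,m^nb_0\big(\lambda^{-\ell}\Lambda^{-N}+m^{\ell/2}e^{-\kappa m\delta^2}\big).\tag{3}$$

To compare with (1), let $\zeta\notin G_z$ and project $z$ orthogonally onto the fixed space of $\zeta$. The projection $z'$ is fixed by both $\zeta$ and $G_z$, and $|\zeta z-z|\ge c|z-z'|$. Hence $\delta^2\ge c\lambda d_*^2$.

In the strongly pseudoconvex case $\lambda\ge c>0$, so Theorem A contains (1) and its derivatives along the strata. On the regular stratum these are all the derivatives. The restriction to tangential derivatives is necessary; see Example 2 in §8.

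The next theorem replaces the Gaussian error by an expansion. Fix $y$ with $\lambda(y)>0$, and put $\Gamma=G_y$ and $d=|\Gamma|$. Choose a linear map $A$ with $|Au|_y=|u|$ such that $\Gamma$ acts on $u$ by $\zeta u=(\zeta^{a_1}u_1,\dots,\zeta^{a_n}u_n)$. Set
$$z(u)=y+m^{-1/2}Au,\qquad h(z)=\frac{\phi(y)}2+\sum_{1\le|\alpha|\le3}\frac{\partial_z^\alpha\phi(y)}{\alpha!}(z-y)^\alpha,$$
$$\Phi_m(u)=m(\phi-2\operatorname{Re}h)(z(u)).$$
Taylor expansion in $m^{-1/2}$ defines real polynomials $P_k$, with $P_0=1$, by
$$W(u):=e^{-\Phi_m(u)}\frac{\rho(z(u))}{\rho(y)}\sim e^{-|u|^2}\sum_{k\ge0}m^{-k/2}P_k(u,\bar u).$$

Let $d\mu=\pi^{-n}dV$, and let $\mathcal P$ be the Bargmann projection in $L^2(e^{-|u|^2}d\mu)$. If $f$ is a holomorphic polynomial times $e^{u\cdot\bar v}$, then $\mathcal P(\bar u^\beta f)=\partial^\beta f$. So the recursion
$$Q_0=1,\qquad \mathcal P\Big(\sum_{j=0}^kP_j(u,\bar u)\,Q_{k-j}(u,\bar v)\,e^{u\cdot\bar v}\Big)=0\quad(k\ge1)\tag{4}$$
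determines polynomials $Q_k(u,\bar v)$. Define
$$S_{m,N}(z(u))=m^nb_0(y)\,e^{-\Phi_m(u)}\sum_{\zeta\in\Gamma}\zeta^{-m}e^{(\zeta u)\cdot\bar u}\sum_{k<N}m^{-k/2}Q_k(\zeta u,\bar u),$$
$$\Theta_m(u)=d\,e^{-|u|^2}\sum_{a\cdot\alpha\equiv m\ (d)}\frac{|u^\alpha|^2}{\alpha!},\qquad \vartheta_m(u)=\max_{a\cdot\alpha\equiv m\ (d)}\ \prod_j\min(1,|u_j|^2)^{\alpha_j}.$$
Here $\alpha\in\mathbb N_0^n$, and an empty maximum is $0$.

Call $y$ a *centre* for $(m,z)$ if, for some $R$ with $\log\Lambda(z)\le R\le\Lambda(z)^{1/7}$,
$$\sqrt m\,|z-y|_z\le R,\qquad \sqrt m\,\delta(y)\ge10R .$$

**Theorem B.** *For $C_0$ large, every admissible $(m,z)$ with $z\in U'$ has a centre with $R\le C\log\Lambda(z)$. For any centre $y$, write $z=z(u)$ and $\eta=\Lambda(z)^{-1/2}(1+|u|)^3$. Then, for every $N\ge1$,*
$$|S_m(z)-S_{m,N}(z)|\le C_N\,\eta^N\,S_m(z),\tag{5}$$
$$S_m(z)=m^nb_0(z)\,\Theta_m(u)\,(1+O(\eta))\asymp m^nb_0(z)\,\vartheta_m(u).\tag{6}$$
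*With $y$ held fixed, every derivative of order $\ell$ of $S_m-S_{m,N}$ in $(u,\bar u)$ is $O\big(m^nb_0\,\eta^N(1+|u|)^\ell\big)$.*

No divisibility condition is imposed on $m$. Thus (6) determines the size of $S_m$ arbitrarily close to its zeros, where an additive remainder is not enough. I know of no earlier statement of (5), even for strongly pseudoconvex $X$. An analogous quotient estimate near cusps of Riemann surfaces is proved in [AMM].

**Theorem C.** *For all $m\ge2$ and all $z\in U'$, with no admissibility condition,*
$$S_m\le Cm^n\prod_{j=1}^n(\lambda_j+m^{-1/2}),\qquad |m^{-n}S_m-\sigma_mb_0|\le C\big(r_m+b_0e^{-m\delta^2/2}\big).$$
*Here $r_m=m^{-1/2}$ if $X$ is ample, and $r_m=\sqrt{\log m/m}$ otherwise.*

For a free action, $\delta=\infty$. So for every smooth semipositive Hermitian line bundle on a compact complex manifold, the normalized Bergman function converges **uniformly**, at rate $r_m$.

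Section 8 shows that the exponent $1/2$ in (2), the threshold in the ample case, and the rate $m^{-1/2}$ are optimal. I do not know whether the logarithm is needed in the non-ample case. At degenerate points we give only Theorem C, so the expansions of [MS, HS, Ch] at such points are complementary to ours.

**Sources of the method.** Correcting local peak functions by $\bar\partial$ estimates goes back to Tian [T]; see also [BBS]. Perturbation of the Bargmann kernel is used in [DLM1, MM, HKSX], and averaging over local groups in [DLM1, RT]. Lemma 1 uses the argument behind Glaeser's inequality. A uniform spectral gap can fail for semipositive bundles [Do]. We replace it by Proposition 3, which rests on theorems of Demailly, Popovici and Collins–Tosatti.

**Conventions.** Constants do not depend on $m$ or on the points. We increase $C_0$ finitely many times, never depending on $N,\ell,\kappa$. In particular $\Lambda$ may be assumed large. We write $\langle u\rangle=1+|u|$.

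## 2. Rescaling

Fix $y\in U''$ with $\lambda=\lambda(y)>0$. Put
$$\Phi(w)=\lambda^{-2}(\phi-2\operatorname{Re}h)(y+\lambda Aw),\qquad \tilde\rho(w)=\rho(y+\lambda Aw)/\rho(y).$$

**Lemma 1.** *On a ball of fixed radius, every derivative of $\Phi$ and of $\log\tilde\rho$ is bounded independently of $y$. Moreover $|\Phi(w)-|w|^2|\le C_*|w|^3$.*

*Proof.* We use only that $\phi$ is psh with bounded derivatives, that $0<\lambda\le1$, and that $H(y)\ge c\lambda I$. The last inequality gives $\|\lambda A\|\le C\lambda^{1/2}$. So both functions are defined on a fixed ball $|w|\le r_0$, and the claim for $\tilde\rho$ follows.

Since $h$ has degree at most three, the derivatives of $\Phi$ of order $k\ge4$ are $O(\lambda^{k/2-2})=O(1)$. The $2$-jet of $\Phi$ at $0$ is $|w|^2$. Its purely holomorphic and purely antiholomorphic third derivatives vanish at $0$.

It remains to bound the mixed third derivatives at $0$. For a unit vector $e$, the function $g=\sum\Phi_{j\bar k}e_j\bar e_k$ is nonnegative, has $g(0)=1$, and has bounded second derivatives. Thus
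$$0\le 1+dg_0(w)+C|w|^2\qquad(|w|\le r_0).$$
This bounds $dg_0$, and polarization in $e$ finishes the proof. ∎

Fix $r>0$ small, with $16C_*r\le1$, and put $E_y=\{z:|z-y|_y<r\lambda(y)\}$. We may assume that $E_y\subset U$, and that $E_y\subset U''$ when $y\in U'$. By Lemma 1 we may also assume
$$\tfrac12H(y)\le H(z)\le2H(y)\qquad(z\in E_y).\tag{7}$$
So $\lambda$ and $b_0$ vary by bounded factors on $E_y$. Consequently, once a statement is proved for admissible points of $U''$, we may increase $C_0$ and use it throughout $E_y$ for admissible $y\in U'$.

Suppose $z$ and $\zeta z$ both lie in $E_y$. By (7) and invariance,
$$|\zeta(z-y)|_y\le\sqrt2\,|\zeta(z-y)|_{\zeta z}=\sqrt2\,|z-y|_z\le2|z-y|_y.$$
Therefore
$$|\zeta z-y|_y\ge|\zeta y-y|_y-2|z-y|_y.\tag{8}$$

Put $\varepsilon=\Lambda(y)^{-1/2}$. In the coordinate $u$, the set $E_y$ is the ball $B=\{|u|<r/\varepsilon\}$, and
$$\Phi_m(u)=\varepsilon^{-2}\Phi(\varepsilon u),\qquad W(u)=e^{-\Phi_m(u)}\tilde\rho(\varepsilon u).$$
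For $j\ge1$ and $0\le t\le\varepsilon$, the $j$-th $t$-derivative of $t^{-2}\Phi(tu)$ is $O(\langle u\rangle^{j+2})$. Hence, as long as $\varepsilon\langle u\rangle^3$ is bounded, $W\asymp e^{-|u|^2}$ and
$$W=e^{-|u|^2}\Big(\sum_{k<N}m^{-k/2}P_k+O\big((\varepsilon\langle u\rangle^3)^N\big)\Big).\tag{9}$$
The polynomial $m^{-k/2}P_k$ has degree at most $3k$, parity $(-1)^k$, and coefficients $O(\varepsilon^k)$. By induction in (4), the same holds for $m^{-k/2}Q_k$. In particular $Q_k(0,0)=0$ for odd $k$. Define
$$b_j(y)=b_0(y)\,Q_{2j}(0,0).$$

The construction commutes with unitary changes of $u$. So $\beta_j[\phi,\rho]:=b_j/b_0$ is a universal smooth function of a finite jet of $(\phi,\log\rho)$, defined where $H>0$. It is unchanged by complex affine changes of coordinates, by multiplying $\rho$ by a constant, and by adding to $\phi$ the real part of a holomorphic cubic. Also $\beta_j[c\phi,\rho]=c^{-j}\beta_j[\phi,\rho]$. Therefore
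$$b_j(y+\lambda Aw)=b_0(y)\,\lambda^{-2j}\,\frac{\det(\Phi_{i\bar k})(w)}{\tilde\rho(w)}\,\beta_j[\Phi,\tilde\rho](w).$$
Lemma 1 now gives, on $B$,
$$|\nabla_u^\ell(m^{-j}b_j)|\le C_{j,\ell}\,b_0(y)\,\varepsilon^{2j+\ell}.\tag{10}$$

## 3. A local reproducing kernel

Let $\chi(u)=\chi_0(\varepsilon|u|)$, where $\chi_0$ is a fixed smooth cutoff equal to $1$ on $[0,r/2]$ and supported in $[0,r)$. Put
$$J_v(u)=e^{u\cdot\bar v}\sum_{k<N}m^{-k/2}Q_k(u,\bar v).$$
Let $\|\cdot\|_W$ be the norm of $L^2(B,W\,d\mu)$.

**Lemma 2.** *There are $\varepsilon_1,c>0$, independent of $N$, such that the following holds when $\varepsilon\le\varepsilon_1$ and $\eta_v:=\varepsilon\langle v\rangle^3\le1$. For $u\in B$,*
$$|J_v(u)|\,e^{-\Phi_m(u)/2}\le C_N\,e^{|v|^2/2-|u-v|^2/5}.\tag{11}$$
*Consequently $\|\bar\partial(\chi J_v)\|_W^2\le C_Ne^{|v|^2-c\Lambda}$. For every holomorphic $f$ on $B$,*
$$\Big|f(v)-\int f\,\overline{\chi J_v}\,W\,d\mu\Big|\le C_N\,\eta_v^N\,e^{|v|^2/2}\,\|f\|_W.\tag{12}$$

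*Proof.* Write $s=u-v$. For small $\varepsilon$ we have $\varepsilon|s|\le2r$, so
$$2\operatorname{Re}(u\cdot\bar v)-\Phi_m(u)\le|v|^2-|s|^2+4C_*\varepsilon(|v|^3+|s|^3)\le|v|^2-\tfrac12|s|^2+C.$$
The polynomial factor of $J_v$ is $O(\langle s\rangle^{3N})$. This proves (11). On the support of $\bar\partial\chi$ we have $|s|\ge r/(4\varepsilon)$, which gives the bound on $\bar\partial(\chi J_v)$.

For (12), assume $\|f\|_W=1$ and let $D=\{|s|<\varepsilon^{-1/3}\}$. By (11) and Cauchy–Schwarz, the integral outside $D$ is $O(\varepsilon^\infty)e^{|v|^2/2}$. On $D$ we have $\chi=1$, and (9) gives
$$J_vW=e^{u\cdot\bar v-|u|^2}\big(Z+O(\eta_v^N\langle s\rangle^{6N})\big),\qquad Z=\sum_{k<N}m^{-k/2}\sum_{j\le k}P_jQ_{k-j}.$$
As a polynomial in $(s,\bar s)$, $Z$ has degree at most $3N$ and bounded coefficients.

Write $f(v+s)=g(s)e^{s\cdot\bar v+|v|^2/2}$. Then $\int_D|g|^2e^{-|s|^2}d\mu\le C$, and the integral over $D$ in (12) equals
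$$e^{|v|^2/2}\Big(\int_Dg\,\bar Z\,e^{-|s|^2}d\mu+O(\eta_v^N)\Big).$$
By rotation invariance we may replace $g$ in this integral by its Taylor polynomial $g_1$ of degree $3N$. The coefficients of $g_1$ are bounded. We may therefore replace $D$ by $\mathbb C^n$, at a cost $O(\varepsilon^\infty)$ inside the parentheses.

The resulting main term is the inner product, in $L^2(e^{-|u|^2}d\mu)$, of $f_1=g_1(s)e^{s\cdot\bar v+|v|^2/2}$ with $Ze^{u\cdot\bar v}$. By (4), $\mathcal P(Ze^{u\cdot\bar v})=e^{u\cdot\bar v}$. So this inner product is $f_1(v)=f(v)$. ∎

## 4. A global $\bar\partial$ estimate

**Proposition 3.** *There are $C$, $m_0$ and $\nu\ge0$, with $\nu=0$ if $X$ is ample, such that*
$$\|f-\Pi_mf\|^2\le C\int_X|\bar\partial_bf|^2_{mH}\,\lambda^{-\nu}\,dv_X$$
*for all $m\ge m_0$ and all smooth $f$ of weight $m$ with compact support in $\{\lambda>0\}$. Here $|\cdot|_{mH}$ is the norm on $(0,1)$-forms dual to $mH$.*

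Besides resolution of singularities and standard pluripotential theory, we use three results.

* **Hörmander–Demailly** [D1, Théorème 5.1]. Let $E$ be a line bundle on a Stein $n$-manifold, with a singular metric $e^{-\psi}$. Assume $i\partial\bar\partial\psi\ge\gamma$, where $\gamma$ is continuous and semipositive. If $\alpha$ is a $\bar\partial$-closed $E$-valued $(n,1)$-form with $\int|\alpha|_\gamma^2e^{-\psi}<\infty$, then $\alpha=\bar\partial g$ with $\int|g|^2e^{-\psi}\le\int|\alpha|_\gamma^2e^{-\psi}$.
* **Popovici** [P, Theorem 1.3]. A line bundle on a compact complex $n$-manifold is big if it has a curvature current $T\ge0$ with $\int T_{ac}^n>0$. The manifold is then Moishezon.
* **Collins–Tosatti** [CT, Theorem 1.1 and §2]. Let $\alpha$ be a nef class with $\int\alpha^n>0$ on a compact complex $n$-manifold bimeromorphic to a Kähler manifold. Suppose $\int_V\alpha^{\dim V}>0$ for every positive-dimensional irreducible subvariety $V$ through a point $y$. Then $\alpha$ contains a Kähler current that is smooth near $y$.

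*Proof of Proposition 3.* We may assume $\lambda\not\equiv0$. Dividing $S^1$ by the kernel of the action, we may assume that the action is effective.

Let $K$ be the orbifold canonical bundle of $M$, and put $\omega=i\partial\bar\partial\phi$. Let $q$ be a common multiple of the orders of the stabilizers, so that $L^q$ and $K^q$ are line bundles on the normal space $M$. Sections, weights and nonvanishing are always understood in the charts $U$. Below, $E$ denotes a bundle of the form $L^j\otimes K^k$.

**Step 1: an estimate for adjoint bundles.** On a resolution of $M$, the pullback of $L^q$ has continuous psh weights. They are smooth and strictly psh on some open set. By Popovici's theorem, $M$ is Moishezon.

Take a projective modification of $M$. Remove an ample divisor containing the exceptional locus and the preimage of the non-free locus. This gives a Stein manifold $M^\circ\subset M$, contained in the free locus, whose complement is a proper analytic subset.

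Suppose $E$ has weights $\psi$ with $i\partial\bar\partial\psi\ge c\,\omega$, where $c>0$. Let $f$ be a smooth section of $K\otimes E$. Then there is a holomorphic section $s$ of $K\otimes E$ with
$$\int|f-s|^2e^{-\psi}\le\int|\bar\partial f|^2_{c\omega}\,e^{-\psi},\tag{13}$$
provided the right side is finite. Indeed, the Hörmander–Demailly theorem gives $s$ on $M^\circ$. In each chart $s$ is locally $L^2$, since $\psi$ is locally bounded above. So $s$ extends holomorphically across the missing analytic set.

**Step 2: nonvanishing sections.** *Let $\lambda(x)>0$ and $p=p(x)$. Suppose $E$ has psh weights $\psi$ that are bounded near $x$. Then for all large $j$ in one residue class modulo $p$, the bundle $K\otimes E\otimes L^j$ has a holomorphic section not vanishing at $x$.*

Use a chart centred at $x$. Choose the residue class so that $G$ acts trivially on the fibre. Let $\chi_1$ be a radial cutoff, equal to $1$ near $0$ and supported where $\omega>0$ and $\psi$ is bounded. It defines a smooth section of $K\otimes E\otimes L^j$.

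For large $j$, the weight $\psi+j\phi+n\chi_1\log|z|^2$ has curvature at least $\omega$. Apply (13) to $f=\chi_1$ with this weight. Since $|z|^{-2n}$ is not integrable at $0$, we get $s(0)=1$.

**Step 3: a metric on $L^k\otimes K^{-1}$.** *If $\lambda(x)>0$, then for some $k$ this bundle has psh weights that are bounded near $x$.*

The point $x$ may be singular in $M$, so we first construct a cover that is smooth there. Step 2 with trivial $E$ gives sections $s_0$ of $K\otimes L^j$ and $s_1$ of $K\otimes L^{j+p}$, both nonzero at $x$. The conditions
$$t^ps_1(z)=s_0(z)\ne0$$
are independent of the chart. They define a locally closed smooth hypersurface $Y^\circ$ in $X\times\mathbb R_+$, on which $z$ is a local coordinate.

Compactify $X\times\mathbb R_+$ by replacing $\mathbb C^*$ with $\mathbb P^1$ in each chart. The closure of $Y^\circ$ is analytic, since $Y^\circ$ is a difference of analytic sets. Choose $y\in Y^\circ$ over $x$. Resolve the irreducible component of the closure through $y$, without changing it near $y$.

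We obtain a compact manifold $Y$ and a generically finite surjection $\pi:Y\to M$. Near $y$, the map $\pi$ is the quotient map $U\to U/G$. In particular it is open there.

The bundle $\pi^*L^q$ has continuous psh weights, smooth and strictly psh near $y$. This has three consequences.

1. It is big, and $Y$ is Moishezon, by Popovici's theorem.
2. It is nef by Demailly's regularization [D2], since its curvature current has zero Lelong numbers.
3. If $V\ni y$ is irreducible of dimension $e>0$, then $\int_Vc_1(\pi^*L^q)^e>0$. Indeed, this number is the mass on $V$ of the $e$-th Bedford–Taylor power of the curvature current. That measure is nonnegative, and it is nonzero near $y$.

By Collins–Tosatti, $c_1(\pi^*L^q)$ contains a Kähler current that is smooth near $y$. Hence for large $k$ the bundle $\pi^*(L^k\otimes K^{-1})^q$ has psh weights $\psi_Y$ that are bounded near $y$. Express them in frames pulled back from $M$.

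Outside a proper analytic subset of $M$, the map $\pi$ is a finite unramified cover. There define
$$\psi(z)=q^{-1}\max_{\pi(y')=z}\psi_Y(y').$$
These are psh weights on $L^k\otimes K^{-1}$. They are locally bounded above on all of $M$, because $\pi$ is proper. So they extend as psh functions in each chart. They are bounded below near $x$, because $\pi$ is open at $y$. This proves the claim.

**Step 4: conclusion.** Apply Step 2 with $E=(L^k\otimes K^{-1})^2$. For each $x$ with $\lambda(x)>0$, we get a holomorphic section of some $L^{k'}\otimes K^{-1}$ not vanishing at $x$.

Descending chains of analytic subsets of the compact space $M$ terminate. So there are finitely many sections $g_i$ of bundles $L^{k_i}\otimes K^{-1}$ whose common zero set $\Sigma$ lies in $\{\lambda=0\}$. The function
$$\tau=\rho\sum_i|g_i|^2e^{-k_i\phi}$$
is globally defined and bounded. Since $\lambda$ is Lipschitz and vanishes on $\Sigma$, the Łojasiewicz inequality in the charts gives $\tau\ge c\lambda^\nu$ for some $\nu$.

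If $X$ is ample, we can arrange $\Sigma=\emptyset$, and hence $\nu=0$. Given any $x$, choose $j$ so that the stabilizer acts trivially on the fibre of $L^j\otimes K^{-1}$. The sheaf of sections of this bundle is coherent on $M$. It becomes globally generated after twisting by a high power of $L^q$, which gives a section not vanishing at $x$.

Finally, write $L^m=K\otimes(L^m\otimes K^{-1})$. Give the second factor the weights
$$\psi=\log\sum_i|g_i|^2e^{(m-k_i)\phi},\qquad\text{so that}\quad e^{-\psi}=e^{-m\phi}\rho/\tau.$$
With $k_*=\max k_i$, the function $\psi-(m-k_*)\phi$ is psh. So $i\partial\bar\partial\psi\ge m\omega/2$ for $m\ge2k_*$. Now (13) and $c\lambda^\nu\le\tau\le C$ prove the proposition. ∎

## 5. Approximating the Szegő kernel

Let $(m,y)$ be admissible, with $y\in U''$. For a function $F$ on $U$, put
$$\tilde F(u)=(m^nb_0(y))^{-1/2}\,(Fe^{-mh})(z(u)).$$
Then
$$|F|^2e^{-m\phi}=m^nb_0(y)\,|\tilde F|^2e^{-\Phi_m},\qquad \int_{E_y}|F|^2e^{-m\phi}\rho\,dV=\|\tilde F\|_W^2.$$
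For a function $f$ of weight $m$ on $X$, define $\tilde f$ using its representative in the chart. Thus $\|\tilde f\|_W\le|G|^{1/2}\|f\|$. Put
$$\mathcal K(u,v)=\sum_j\tilde f_j(u)\overline{\tilde f_j(v)},\qquad\text{so that}\quad S_m(z(u))=m^nb_0(y)\,e^{-\Phi_m(u)}\mathcal K(u,u).\tag{14}$$
Let $s_v\in\mathcal H_m$ represent the functional $f\mapsto\tilde f(v)$. Then $\tilde s_v=\mathcal K(\cdot,v)$.

Define $F_v\in C_c^\infty(E_y)$ by $\tilde F_v=\chi J_v$. The sum $\sum_{\zeta\in G}\zeta^{-m}F_v\circ\zeta$ represents a smooth function $\Psi_v$ of weight $m$ on $X$.

**Proposition 4.** *If $\eta_v\le1$, then $\|s_v-\Psi_v\|\le C_N\,\eta_v^N\,e^{|v|^2/2}$.*

*Proof.* For $f\in\mathcal H_m$, equivariance gives $(f,\Psi_v)=\int\tilde f\,\overline{\chi J_v}\,W\,d\mu$. By (12), $\|s_v-\Pi_m\Psi_v\|$ satisfies the stated bound.

By (7), $mH$ is comparable to the Euclidean metric in the coordinate $u$. Also $m\ge C_0\ge m_0$. Proposition 3 and Lemma 2 therefore give
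$$\|\Psi_v-\Pi_m\Psi_v\|^2\le C_N\,\lambda^{-\nu}e^{-c\Lambda}e^{|v|^2}.$$
If $C_0\ge2\nu/c$, admissibility gives $\lambda^{-\nu}e^{-c\Lambda}\le e^{-c\Lambda/2}=O(\varepsilon^\infty)$. ∎

We record two elementary facts. First, if $\zeta z(u)=z(u')\in E_y$, then invariance of $\phi$ gives
$$\big|\widetilde{F_v\circ\zeta}(u)\big|\,e^{-\Phi_m(u)/2}=|(\chi J_v)(u')|\,e^{-\Phi_m(u')/2}.\tag{15}$$
The left side vanishes if $\zeta z(u)\notin E_y$.

Second, let $\eta_u\le1$ and let $g$ be holomorphic on the unit ball $B(u,1)$. The mean value inequality for $g(u+s)e^{-s\cdot\bar u}$ gives
$$|g(u)|\le Ce^{|u|^2/2}\,\|g\|_{L^2(B(u,1),\,W d\mu)}.\tag{16}$$
In particular $\mathcal K$ is uniformly bounded for $|u|,|v|\le2$.

## 6. Proof of Theorem A

**The estimate (2).** We prove it at any admissible $y\in U''$. Use Proposition 4 with $v=0$ and with $2N$ terms. It gives $\|s_0-\Psi_0\|\le C\Lambda^{-N}$.

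Call $\zeta$ *near* if $|\zeta y-y|_y<r\lambda/4$. Let $z=z(u)$ with $|u|<1$. For near $\zeta$, (7) gives
$$|\zeta z-y|_y\le|\zeta y-y|_y+\sqrt2\,|z-y|_y<r\lambda/2.$$
So $F_0\circ\zeta$ is holomorphic on $|u|<1$. For the other $\zeta$, (8), (15) and (11) show that $\widetilde{F_0\circ\zeta}=O(\Lambda^{-\infty})$ there. Hence (16) gives
$$\mathcal K(0,0)=\sum_{\zeta\ \mathrm{near}}\zeta^{-m}\,\widetilde{F_0\circ\zeta}(0)+O(\Lambda^{-N}).$$

The terms with $\zeta\in G_y$ add up to
$$\sigma_m(y)J_0(0)=\sigma_m(y)\sum_{j<N}m^{-j}\,\frac{b_j(y)}{b_0(y)}.$$
By (15), each remaining term has modulus $|J_0(u')|e^{-\Phi_m(u')/2}$, where $|u'|\ge\sqrt m\,\delta(y)$. If $\varepsilon\langle u'\rangle^3\le1$, this is at most $Ce^{-|u'|^2/2}$. Otherwise it is $O(\Lambda^{-\infty})$ by (11). Together with (14), this proves (2).

The bound on $b_j$ is (10). Fixing $y$ and letting $m\to\infty$ through multiples of $|G_y|$ shows that $S_m$ determines the $b_j$. So they are independent of the chart. For strongly pseudoconvex $X$ they are the coefficients of [HHL].

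**The estimate (3).** We prove it at an admissible $y\in U'$. Restrict $u$ to the $G_y$-fixed vectors with $|u|\le1$. For $N'\ge N$ put
$$D(u)=\frac1{m^nb_0(y)}\Big(S_m-\sigma_m(y)\sum_{j<N'}m^{n-j}b_j\Big)(z(u)).$$
By (14), Cauchy's estimates and (10), every derivative of $D$ is uniformly bounded. Taking $N'=N$, this proves (3) when $\sqrt m\,\delta(y)\le10$.

Otherwise put $\Delta=\min(\sqrt m\,\delta(y),\log\Lambda)\ge10$. We claim that for $z=z(u)$ and $\zeta\notin G_y$,
$$\sqrt m\,|\zeta z-z|_z\ge\Delta-4.$$
We may assume that the left side is at most $\log\Lambda$. Then $\zeta z\in E_y$, and (8) gives $\sqrt m\,|\zeta z-z|_y\ge\Delta-3$. Lemma 1 gives $|\cdot|_z\ge(1-C\varepsilon)|\cdot|_y$, and $C\varepsilon\Delta\le1$. The claim follows.

Thus $G_z=G_y$, and (2) applied at $z$ gives
$$\sup|D|\le C\big(\Lambda^{-N'}+e^{-(\Delta-4)^2/2}\big).$$
We use the interpolation inequality
$$|\nabla^\ell D(0)|\le C\,\|D\|_{C^0}^{1-\ell/k}\,\|D\|_{C^k}^{\ell/k}.$$
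Choose $k$ with $1-\ell/k>2\kappa$, and then choose $N'$ large. We obtain
$$|\nabla^\ell D(0)|\le C\big(\Lambda^{-N-\ell/2}+e^{-\kappa m\delta(y)^2}\big).$$
By (10), the terms with $N\le j<N'$ contribute $O(\Lambda^{-N-\ell/2})$ to $\nabla^\ell D(0)$. Returning to the coordinate $z$ multiplies these bounds by $m^{\ell/2}$. Since $m^{\ell/2}\Lambda^{-\ell/2}=\lambda^{-\ell}$, this is (3). ∎

## 7. Proof of Theorem B

**Existence of a centre.** Start with $y_0=z$ and $R_0=\log\Lambda(z)$. Suppose $\sqrt m\,|y_i-z|_z\le R_i$. If $\sqrt m\,\delta(y_i)\ge10R_i$, stop. Otherwise choose $\zeta\notin G_{y_i}$ with $\sqrt m\,|\zeta y_i-y_i|_{y_i}<10R_i$.

By invariance, $\sqrt m\,|\zeta^{j+1}y_i-\zeta^jy_i|_{\zeta^jy_i}<10R_i$ for every $j$. Induction on $j<|G|$, using (7) on $E_z$, gives
$$\sqrt m\,|\zeta^jy_i-z|_z\le(1+15j)R_i\le R_{i+1}:=16|G|R_i.$$
Let $y_{i+1}$ be the barycentre of the orbit of $y_i$ under $\zeta$. It satisfies the same bound, and it is fixed by both $\zeta$ and $G_{y_i}$.

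The stabilizer grows at each step, so the process stops after at most $|G|$ steps. All radii are $O(\log\Lambda)$. For large $C_0$ they are therefore below $\Lambda^{1/7}$, and all the points used lie in $E_z$, as required.

**An additive estimate.** Let $y$ be any centre and write $z=z(u^0)$. By (7), $|u^0|\le\sqrt2R$ and $\Lambda(y)\asymp\Lambda(z)$. For $|u|,|v|\le3R$ we have $\eta_u,\eta_v\le1$.

Let $\zeta\notin\Gamma$ and suppose $\zeta z(u)=z(u')\in E_y$. By (8), $|u'|\ge4R$, so $|u'-v|\ge R\ge\log\Lambda(z)$. By (15) and (11), the corresponding term of $\tilde\Psi_v$ has weighted $L^2$ norm $O(\Lambda^{-\infty})e^{|v|^2/2}$ on $|u|\le3R$.

The group $\Gamma$ preserves $h$ and $W$. So on $|u|\le3R$ the terms with $\zeta\in\Gamma$ add up to
$$\mathcal K_N(u,v)=\sum_{\zeta\in\Gamma}\zeta^{-m}J_v(\zeta u).$$
Put $\mathcal E=\mathcal K-\mathcal K_N$. Proposition 4 and (16) give
$$|\mathcal E(u,v)|\le C_N\,\eta_v^N\,e^{(|u|^2+|v|^2)/2}\qquad(|u|,|v|\le2R).\tag{17}$$
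The function $\mathcal E$ is holomorphic in $(u,\bar v)$. Apply Cauchy's estimates on polydiscs of radius $\langle u^0\rangle^{-1}$, and use (14) and $|\nabla^\ell e^{-\Phi_m}|\le C\langle u\rangle^\ell e^{-|u|^2}$. This proves the assertion about derivatives.

**From additive to multiplicative error.** Since (4) commutes with $\Gamma$, we have $J_{\zeta v}(\zeta u)=J_v(u)$. Hence, for $\zeta\in\Gamma$,
$$\mathcal E(\zeta u,v)=\zeta^m\mathcal E(u,v),\qquad \mathcal E(u,\zeta v)=\zeta^{-m}\mathcal E(u,v).\tag{18}$$

Let $I=\{j:|u_j^0|<1\}$. Let $d'$ be the greatest common divisor of $d$ and the $a_j$ with $j\notin I$. The subgroup of $\Gamma$ of order $d'$ fixes the coordinates outside $I$.

Freeze $u_j=v_j=u_j^0$ for $j\notin I$. On the polydisc of radius $2$ in the remaining variables, expand
$$\mathcal E=\sum c_{\alpha\beta}\,u_I^\alpha\,\bar v_I^\beta.$$
By (17),
$$|c_{\alpha\beta}|\le C_N\,\eta^Ne^{|u^0|^2}\,2^{-|\alpha|-|\beta|}.$$
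By (18), $c_{\alpha\beta}=0$ unless $a_I\cdot\alpha\equiv a_I\cdot\beta\equiv m\pmod{d'}$.

The $a_j$ with $j\notin I$ generate the finite group $d'\mathbb Z/d\mathbb Z$. So each such $\alpha$ extends to a multi-index in $\mathbb N_0^n$ solving the congruence modulo $d$. Therefore $|(u_I^0)^\alpha|^2\le\vartheta_m(u^0)$, and likewise for $\beta$. Summing the series gives
$$|\mathcal E(u^0,u^0)|\le C_N\,\eta^Ne^{|u^0|^2}\,\vartheta_m(u^0).\tag{19}$$

Next we show that $\Theta_m\asymp\vartheta_m$. For $0\le i<d$ put
$$\pi_i(t)=e^{-t}\sum_{k\equiv i\ (d)}\frac{t^k}{k!}.$$
This function is positive for $t>0$. It is asymptotic to $t^i/i!$ at $0$ and tends to $1/d$ at infinity. So $\pi_i(t)\asymp\min(1,t)^i$. The maximum defining $\vartheta_m$ may be restricted to $0\le\alpha_j<d$, and hence
$$\Theta_m(u)=d\sum_{\substack{0\le\alpha_j<d\\ a\cdot\alpha\equiv m\ (d)}}\ \prod_j\pi_{\alpha_j}(|u_j|^2)\asymp\vartheta_m(u).$$

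Orthogonality of characters gives $\mathcal K_1(u,u)=e^{|u|^2}\Theta_m(u)$. By Lemma 1,
$$\Phi_m(u^0)=|u^0|^2+O(\eta),\qquad b_0(y)=b_0(z)(1+O(\eta)).$$
Also $\eta$ is small when $C_0$ is large. So (14) and (19) with $N=1$ give (6). For general $N$ they give
$$|S_m(z)-S_{m,N}(z)|\le C_N\,\eta^N\,m^nb_0(z)\,\vartheta_m(u^0).$$
Combined with (6), this is (5). ∎

## 8. Proof of Theorem C, and sharpness

**Proof of Theorem C.** Fix $y\in U'$. Apply the proof of Lemma 1 to $\phi+m^{-1/2}|z-y|^2$, with $m^{-1/2}$ in place of $\lambda$. The resulting ellipsoid has diameter $O(m^{-1/4})$. Its volume is comparable to $m^{-n}/\det(H(y)+m^{-1/2}I)$.

On this ellipsoid $m^{1/2}|z-y|^2$ is bounded. By Lemma 1, so is $m(\phi-2\operatorname{Re}h)$. The mean value inequality for $Fe^{-mh}$ gives
$$S_m(y)\le Cm^n\det(H(y)+m^{-1/2}I),$$
which is the first assertion.

For the second, note that $b_0\le C\lambda$. At an admissible point use (2) with $N=1$, together with $b_0\Lambda^{-1}\le C/(m\lambda)\le Cm^{-1/2}$. At any other point $\lambda\le Cr_m$. There $b_0=O(r_m)$, and $m^{-n}S_m=O(r_m)$ by the first assertion. ∎

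**Example 1: the threshold and the rate are optimal.** Let
$$X=\{(|\xi_0|^2+\dots+|\xi_{n-1}|^2)^2+|\xi_n|^4=1\}\subset\mathbb C^{n+1},$$
with the standard free action. It is pseudoconvex and ample. In the chart $\xi_0\ne0$,
$$\phi=\tfrac12\log\big((1+|z'|^2)^2+|z_n|^4\big),$$
which is comparable to $|z'|^2+|z_n|^4$ near $0$. Hence $\|\xi_0^m\|^2\asymp m^{-n+1/2}$. It follows that $S_m(0,z_n)\ge cm^{n-1/2}$ when $m|z_n|^4\le1$.

At these points $\lambda\asymp b_0\asymp|z_n|^2$, so
$$\frac{S_m}{m^nb_0}\ge c\,\Lambda^{-1/2}.$$
Thus even the leading term has the wrong order of magnitude when $m\lambda^2\to0$. At $z=0$ we have $|m^{-n}S_m-b_0|\ge cm^{-1/2}$.

**Example 2: the Gaussian exponent is optimal, and normal derivatives behave differently.** Let $S^1$ act on $S^3$ with weights $(2,3)$. At $x=(1,0)$ the stabilizer is $\{\pm1\}$, acting on the slice by $z\mapsto\pm z$. Theorem B with $y=0$ gives, for bounded $u$,
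$$S_m(z(u))=m\,b_0\,\big(1+(-1)^me^{-2|u|^2}\big)\big(1+O(m^{-1/2})\big).$$
For fixed $u\ne0$ we have $m\delta^2\to4|u|^2$. Letting $m\to\infty$ and then $|u|\to\infty$ shows that the constant $1/2$ in (2) cannot be increased.

For odd $m$, letting $u\to0$ in the same formula gives $\partial_z\partial_{\bar z}S_m(x)\asymp m^2$. But $\sigma_m(x)=0$, and $x$ has positive distance from the stratum $\{p=3\}$. Read literally for arbitrary differential operators, [HHL, Theorem 1.1] would make this derivative $O(m^{-\infty})$. On intermediate strata that statement must therefore be restricted to tangential derivatives. Theorem B supplies the normal derivatives.
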